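\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqd}{\F_{q^2}}
\newcommand{\Fqq}{\F_{q^4}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Maximum scattered linear sets of $\mathrm{PG}(1,q^4)$\\
and the eigenvalues of a $2\times2$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csajb\'ok and Zanella proved that every maximum scattered $\Fq$-linear set of
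$\PG(1,q^4)$ is of pseudoregulus or of Lunardon--Polverino type, and determined
the orbits of these sets under $\PGL(2,q^4)$ and $\PGaL(2,q^4)$. We give a short
elementary proof, valid for all $q$. We attach a $2\times2$ matrix to the
underlying subspace. Its eigenvectors give the canonical form, and its
eigenvalues give the orbit.
\end{abstract}

\section{Introduction}
\label{s:intro}

Maximum scattered linear sets of the line $\PG(1,q^t)$ have been studied in
connection with blocking sets \cite{LuPo2001}, MRD-codes \cite{Sh} and translation
planes \cite{LoZa}; see the survey \cite{Lo}. They were classified for $t=4$ by
Csajb\'ok and Zanella \cite{CsZa}, and recently for $t=5$ by Longobardi and Pepe
\cite{LoPe}, building on \cite{LiLoZa}. This note gives a simpler proof for $t=4$.

Let $q$ be a power of a prime $p$ and let $W=\Fqq^2$. The points of $\PG(1,q^4)$
are the one-dimensional $\Fqq$-subspaces of $W$. An $\Fq$-subspace $U$ of $W$
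defines the \emph{linear set} $L_U=\{\la u\ra_{\Fqq}\colon 0\neq u\in U\}$, and the
\emph{weight} of a point $P$ is $\dim_{\Fq}(P\cap U)$. Both $U$ and $L_U$ are called
\emph{maximum scattered} if $\dim_{\Fq}U=4$ and no point has weight greater than
one. For $b\in\Fqq$ put
\[
  f_b(x)=bx^q+x^{q^3},\qquad U(b)=\{(x,f_b(x))\colon x\in\Fqq\},
\]
and denote the norms of $b$ over $\Fqd$ and over $\Fq$ by
\[
  n(b)=b^{q^2+1},\qquad \N(b)=n(b)^{q+1}.
\]
The sets projectively equivalent to $L_{U(0)}$ are of \emph{pseudoregulus type}. The
sets $L_{U(b)}$ with $\N(b)\neq0,1$ are those of Lunardon and Polverino
\cite{LuPo2001}.

\begin{theorem}[\cite{CsZa}]
\label{t:main}
  Up to projective equivalence, the maximum scattered $\Fq$-linear sets of
  $\PG(1,q^4)$ are exactly the sets $L_{U(b)}$ with $\N(b)\neq1$. They form
  $q(q-1)/2$ orbits under $\PGL(2,q^4)$.
\end{theorem}

The proof in \cite{CsZa}, the only earlier one we know, views the linear set as a
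projection of a subgeometry of $\PG(3,q^4)$ \cite{LuPo2004}. It finds two special
lines by means of a regular spread and the Klein quadric, and then chooses
coordinates using results of \cite{BoPo,CsZa2016}. The necessity of $\N(b)\neq1$ is
proved separately, by intersecting an elliptic quadric with a plane. The orbits are
found with the help of \cite[Theorem 4.5]{CsMaPo} and, for $q=3$, of a computer.

Here we work in $W$ throughout. A maximum scattered subspace is the fixed set of an
involution of $W$ which is the sum of two semilinear maps $\alpha$ and $\beta$. In
Section~\ref{s:conj} we show that the linear map $M=\alpha\beta$ has its eigenvalues
in $\Fqd$. In Section~\ref{s:cf} we show that they are distinct and that, in a basis
of eigenvectors, the subspace is $U(b)$ with $\N(b)\neq1$
(Theorem~\ref{t:cf}). In Section~\ref{s:orbits} the same eigenvalues give the orbits
of all the sets $L_{U(b)}$, scattered or not, under $\PGL(2,q^4)$ and
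$\PGaL(2,q^4)$ (Theorem~\ref{t:orbits}, which is \cite[Theorem 4.5]{CsZa}). Only
textbook facts on matrices and finite fields \cite{LiNi} are assumed.

The two eigenspaces of $M$ are the projections of the two special lines of
\cite{CsZa}; what is new is the map $M$ that produces them. A related
diagonalization is used by Longobardi and Zanella \cite{LoZa} to put a scattered
subspace in standard form when it is already known to have a non-scalar stabilizer.
The power sums in Proposition~\ref{p:sets} are the method of Csajb\'ok, Marino and
Polverino \cite{CsMaPo}, and we include the short case that we need. For the orbits
of the Lunardon--Polverino sets with arbitrary $t$, see \cite{TaZhZu}.

\section{The conjugation}
\label{s:conj}

Fix $\omega\in\Fqd\setminus\Fq$. Maps are composed from right to left, and $X^{(q^i)}$
denotes the matrix or column vector obtained by raising each entry of $X$ to the
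power $q^i$.

\begin{definition}
  A \emph{Baer subspace} is a four-dimensional $\Fq$-subspace $U$ of $W$ such that
  $U\cap\omega U=\{0\}$, that is, $W=U\oplus\omega U$. Its \emph{conjugation} is the
  map $\tau\colon u+\omega v\mapsto u+\omega^qv$, where $u,v\in U$.
\end{definition}

A maximum scattered subspace is a Baer subspace, since nonzero vectors
$v,\omega v\in U$ would give a point of weight at least two. The conjugation is an
involution whose fixed set is $U$. It is the only additive map that fixes $U$
pointwise and satisfies $\tau(\lambda w)=\lambda^q\tau(w)$ for all $\lambda\in\Fqd$.

Every $\Fq$-linear map of $W$ can be written uniquely as
$w\mapsto\sum_{i=0}^3A_iw^{(q^i)}$ with $2\times2$ matrices $A_i$ over $\Fqq$. For
$\tau$, the condition $\tau(\omega w)=\omega^q\tau(w)$ forces $A_0=A_2=0$. Thus
\[
  \tau=\alpha+\beta,\qquad \alpha(w)=Aw^{(q)},\qquad \beta(w)=Bw^{(q^3)}.
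\]
The maps $\alpha\beta$ and $\beta\alpha$ are $\Fqq$-linear, while $\alpha^2$ and
$\beta^2$ are semilinear with automorphism $x\mapsto x^{q^2}$. By uniqueness, the
equation $\tau^2=1$ splits into
\begin{equation}
\label{e:rel}
  \alpha\beta+\beta\alpha=1,\qquad \alpha^2=-\beta^2.
\end{equation}
Define
\[
  M=M_U=\alpha\beta .
\]
The maps $\alpha$ and $\beta$ are determined by $U$, so
$M_{\varphi(U)}=\varphi M_U\varphi^{-1}$ for every $\varphi\in\GL(2,q^4)$.

\begin{proposition}
\label{p:eigen}
  Let $U$ be a Baer subspace and let $\mu$ be an eigenvalue of $M$ in the algebraic
  closure of $\Fq$. Then $\mu\in\Fqd$, the element $\mu'=1-\mu^q$ is also an
  eigenvalue, and both $\alpha$ and $\beta$ map $\ker(M-\mu)$ into $\ker(M-\mu')$.
\end{proposition}
\begin{proof}
  As matrices, $M=AB^{(q)}$ and $1-M=\beta\alpha=BA^{(q^3)}$. Hence $1-\mu^q$ is an
  eigenvalue of $(1-M)^{(q)}=B^{(q)}A$, and therefore of $AB^{(q)}=M$. So the
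  injective map $\mu\mapsto1-\mu^q$ permutes the eigenvalues of $M$. There are at
  most two of them, so its square $\mu\mapsto\mu^{q^2}$ fixes each one.

  By \eqref{e:rel},
  \[
    M\alpha=\alpha\beta\alpha=\alpha(1-M),\qquad
    M\beta=\alpha\beta^2=\beta^2\alpha=\beta(1-M).
  \]
  Since $(1-\mu)^q=(1-\mu)^{q^3}=\mu'$, the last assertion follows.
\end{proof}

\begin{proposition}
\label{p:Ub}
  Let $b\in\Fqq$ and $n=n(b)$.
  \begin{enumerate}[(i)]
  \item $U(b)$ is a Baer subspace if and only if $n\neq1$. In this case
  \[
    M_{U(b)}=\diag\left(\frac1{1-n^q},\ \frac n{n-1}\right),
  \]
  and the two eigenvalues coincide if and only if $\N(b)=1$.
  \item {\rm(\cite{LuPo2001})} If $\N(b)\neq1$, then $U(b)$ is maximum scattered.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) As $f_b(\omega x)=\omega^qf_b(x)$, the vector $\omega(x,f_b(x))$ is in $U(b)$ only
  when $f_b(x)=0$, and then it is. A root $x\neq0$ exists if and only if $-b$ is of
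  the form $x^{q^3-q}$, that is, $n=1$. Let $n\neq1$. If $y=f_b(x)$, then
  $y^q-b^qy^{q^3}=(1-n^q)x$, so
  \begin{equation}
  \label{e:inv}
    f_b^{-1}(y)=\frac{y^q-b^qy^{q^3}}{1-n^q}.
  \end{equation}
  The map $(x,y)\mapsto(f_b^{-1}(y),f_b(x))$ has the properties that characterize
  $\tau$. Therefore
  \[
    \alpha(x,y)=\left(\frac{y^q}{1-n^q},\ bx^q\right),\qquad
    \beta(x,y)=\left(\frac{-b^qy^{q^3}}{1-n^q},\ x^{q^3}\right),
  \]
  and $\alpha\beta$ is as stated. Its diagonal entries are equal if and only if
  $n-1=n-n^{q+1}$, that is, $\N(b)=1$.

  (ii) If $x,y$ are independent over $\Fq$, then $z=xy^q-x^qy\neq0$, and
  $xf_b(y)-yf_b(x)=bz-z^{q^3}$. This is nonzero because $\N(z^{q^3-1})=1\neq\N(b)$.
  So $(x,f_b(x))$ and $(y,f_b(y))$ define distinct points.
\end{proof}

\section{The canonical form}
\label{s:cf}

In this section $U$ is a maximum scattered subspace of $W$. We first exclude the case
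$\mu=\mu'$ by the usual averaging argument from Hilbert's Theorem~90.

\begin{proposition}
\label{p:distinct}
  Every eigenvalue $\mu$ of $M$ satisfies $\mu\neq1-\mu^q$.
\end{proposition}
\begin{proof}
  Suppose that $\mu=1-\mu^q$. Then $\mu\neq0$, and $E=\ker(M-\mu)$ is invariant under
  $\alpha$ and $\beta$ by Proposition~\ref{p:eigen}. On $E$ we have $\alpha\beta=\mu$,
  whence
  \[
    \alpha^4=-\alpha(\alpha\beta)\beta=-\mu^{q+1}\in\Fq^*.
  \]
  Choose $\lambda\in\Fqq$ with $\N(\lambda)=-\mu^{-q-1}$. Then $\gamma=\lambda\alpha$
  satisfies $\gamma^4=1$ on $E$. For $0\neq v\in E$ and $x\in\Fqq$, the vector
  \[
    w=\sum_{i=0}^3\gamma^i(xv)=\sum_{i=0}^3x^{q^i}\gamma^i(v)
  \]
  is fixed by $\gamma$. It is a nonzero polynomial in $x$ of degree less than $q^4$,
  so $w\neq0$ for some $x$.

  The point $P=\la w\ra_{\Fqq}$ satisfies $\alpha(P)=P$, and so
  $\beta(P)=\beta\alpha(P)=(1-\mu)P=P$. Hence $P$ is invariant under $\tau$. If
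  $u+\omega u'\in P$ with $u,u'\in U$, then also $u+\omega^qu'\in P$, and so
  $u,u'\in P$. Thus $P=(P\cap U)\oplus\omega(P\cap U)$ has weight two, a contradiction.
\end{proof}

\begin{theorem}
\label{t:cf}
  In a suitable basis of $W$ we have $U=U(b)$ with $\N(b)\neq1$. In particular, $L_U$
  is projectively equivalent to $L_{U(b)}$.
\end{theorem}
\begin{proof}
  By Propositions~\ref{p:eigen} and \ref{p:distinct}, $M$ has two distinct eigenvalues
  $\mu,\mu'\in\Fqd$. We may assume $\mu\neq0$. The eigenspaces are two distinct points
  $P$ and $P'$, and $\alpha,\beta$ map $P$ into $P'$. Take $0\neq e\in P$ and put
  $e'=\beta(e)$. Since $\alpha(e')=\mu e\neq0$, the vector $e'$ spans $P'$. So
  $\alpha(e)=be'$ for some $b\in\Fqq$. For every $x\in\Fqq$ the vector
  \[
    xe+\tau(xe)=xe+(bx^q+x^{q^3})e'
  \]
  is fixed by $\tau$, and so belongs to $U$. These $q^4$ vectors exhaust $U$, so
  $U=U(b)$ in the basis $e,e'$. Finally, $\N(b)\neq1$ by Proposition~\ref{p:Ub}(i),
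  because $\mu\neq\mu'$.
\end{proof}

Together with Proposition~\ref{p:Ub}(ii), this proves the first assertion of
Theorem~\ref{t:main}.

\section{Orbits}
\label{s:orbits}

Call two $\Fq$-subspaces of $W$ \emph{equivalent} if they lie in the same orbit of
$\GL(2,q^4)$. We first decide when $U(b)$ and $U(c)$ are equivalent, and then pass
from subspaces to point sets.

\begin{proposition}
\label{p:subspaces}
  $U(b)$ and $U(c)$ are equivalent if and only if
  \begin{equation}
  \label{e:cond}
    n(c)=n(b)\quad\text{or}\quad n(c)\,n(b)^q=1.
  \end{equation}
\end{proposition}
\begin{proof}
  Suppose that they are equivalent. By Proposition~\ref{p:Ub}(i), either
  $n(b)=n(c)=1$, or both are Baer subspaces and the eigenvalue $1/(1-n(c)^q)$ of
  $M_{U(c)}$ equals $1/(1-n(b)^q)$ or $n(b)/(n(b)-1)$. This gives \eqref{e:cond}.

  Conversely, if $n(c)=n(b)$, then $c=b\lambda^{q^3-q}$ for some $\lambda\in\Fqq^*$, and
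  $\diag(\lambda,\lambda^{q^3})$ maps $U(b)$ onto $U(c)$. If only the second equation of
  \eqref{e:cond} holds, then $n(b)\neq0,1$. By \eqref{e:inv}, interchanging the two
  coordinates and rescaling the second one maps $U(b)$ onto $U(-b^{-q})$. Since
  $n(-b^{-q})=n(c)$, the previous case applies.
\end{proof}

\begin{proposition}
\label{p:sets}
  If $V$ is a four-dimensional $\Fq$-subspace of $W$ with $L_V=L_{U(b)}$, then $V$ is
  equivalent to $U(b)$.
\end{proposition}
\begin{proof}
  As $\la(0,1)\ra_{\Fqq}\notin L_V$, the subspace $V$ is the graph of a polynomial
  $g(x)=\sum_{i=0}^3g_ix^{q^i}$. On $\Fqq^*$ the functions $g(x)/x$ and $f_b(x)/x$ have
  the same values. Each of them takes each value $q^j-1\equiv-1\pmod p$ times, for some
  $j\geq1$. So for every $d\geq1$ the sum
  \[
    S_d=-\sum_{x\in\Fqq^*}\left(\frac{g(x)}x\right)^d
  \]
  does not change when $g$ is replaced by $f_b$. Recall that $-\sum_{x\neq0}x^m$ is $1$
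  if $q^4-1$ divides $m$, and is $0$ otherwise.

  First, $S_1=g_0$, so $g_0=0$. Next let $k\in\{1,2\}$. The terms of
  $(g(x)/x)^{1+q^k}$ are $g_ig_j^{q^k}x^m$ with $m=q^i+q^l-1-q^k$, where
  $1\leq i,j\leq3$ and $l\in\{0,1,2,3\}$ is the residue of $j+k$ modulo $4$. Here
  $|m|<q^4-1$, and $m=0$ only for $l=0$ and $i=k$. Thus
  $S_{1+q^k}=g_kg_{4-k}^{q^k}$, and comparison with $f_b$ gives
  \begin{equation}
  \label{e:coeff}
    g_2=0,\qquad g_1g_3^q=b.
  \end{equation}
  Finally, put $z=x^{q^3-q}$, so that $z^{q^2}=z^{-1}$ and
  \[
    \N\left(\frac{g(x)}x\right)=
    (g_1+g_3z)(g_1^{q^2}+g_3^{q^2}z^{-1})\,(g_1^q+g_3^qz^q)(g_1^{q^3}+g_3^{q^3}z^{-q}).
  \]
  As $z$ ranges over the group of order $q^2+1$, and the exponents of $z$ have absolute
  value at most $q+1$, only the constant term survives summation. Using
  \eqref{e:coeff},
  \[
    S_{1+q+q^2+q^3}=(n(g_1)+n(g_3))^{q+1}=\N(g_1)+\N(g_3)+n(b)+n(b)^q.
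  \]
  Hence $\N(g_1)+\N(g_3)=\N(b)+1$. Also $\N(g_1)\N(g_3)=\N(b)$ by \eqref{e:coeff}, so
  $\{\N(g_1),\N(g_3)\}=\{\N(b),1\}$.

  If $g_3\neq0$, then $V$ is equivalent to $U(c)$ with $c=g_1/g_3=b/g_3^{q+1}$. Here
  $n(c)=n(b)/\N(g_3)$ is $n(b)$ or $n(b)^{-q}$, and Proposition~\ref{p:subspaces}
  applies. If $g_3=0$, then $b=0$ and $g(x)=g_1x^q$ with $g_1\neq0$. Interchanging the
  coordinates and rescaling then maps $V$ onto $U(0)$.
\end{proof}

\begin{theorem}
\label{t:orbits}
  Let $b,c\in\Fqq$.
  \begin{enumerate}[(i)]
  \item $L_{U(b)}$ and $L_{U(c)}$ are projectively equivalent if and only if
  $n(c)=n(b)$ or $n(c)\,n(b)^q=1$.
  \item They lie in the same orbit of $\PGaL(2,q^4)$ if and only if
  $n(c)=n(b)^{p^s}$ or $n(c)\,n(b)^{p^s}=1$ for some integer $s\geq0$.
  \item The maximum scattered linear sets of $\PG(1,q^4)$ form $q(q-1)/2$ orbits under
  $\PGL(2,q^4)$.
  \item The sets $L_{U(b)}$ with $\N(b)=1$ fall into $q+1$ projective equivalence
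  classes: one with $n(b)=1$, and $q$ with $n(b)\neq1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If $\varphi\in\GL(2,q^4)$ maps $L_{U(c)}$ onto $L_{U(b)}$, then $\varphi(U(c))$ is
  equivalent to $U(b)$ by Proposition~\ref{p:sets}. So (i) follows from
  Proposition~\ref{p:subspaces}.

  Every element of $\PGaL(2,q^4)$ is a map $(x,y)\mapsto(x^{p^s},y^{p^s})$ followed by a
  projectivity, and the former takes $U(b)$ to $U(b^{p^s})$. As $s$ varies, both
  $x\mapsto x^{p^s}$ and $x\mapsto x^{qp^s}$ run through all automorphisms of $\Fqd$.
  So (ii) follows from (i).

  The norm $n(b)$ takes every value in $\Fqd$. By (i), the classes of the sets
  $L_{U(b)}$ with $b\neq0$ correspond to the orbits of the involution $n\mapsto n^{-q}$
  of $\Fqd^*$. Its fixed points are the $q+1$ solutions of $n^{q+1}=1$, which gives
  (iv). The other $q^2-q-2$ elements form pairs, and $b=0$ gives one further class. By
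  Theorem~\ref{t:cf} and Proposition~\ref{p:Ub}(ii), the number of orbits in (iii) is
  therefore $1+(q^2-q-2)/2=q(q-1)/2$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
  By Theorem~\ref{t:orbits}(i), $L_{U(b)}$ is of pseudoregulus type only if $b=0$. This
  includes the case $q=3$, which was checked by computer in \cite{CsZa}. In terms of
  $M$, the projective classes of maximum scattered linear sets correspond to the pairs
  $\{\mu,1-\mu^q\}$ with $\mu\in\Fqd$ and $\mu+\mu^q\neq1$, and the pseudoregulus type
  corresponds to $\{0,1\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BoPo}
G. Bonoli and O. Polverino, $\Fq$-linear blocking sets in $\PG(2,q^4)$,
\emph{Innov. Incidence Geom.} 2 (2005), 35--56.

\bibitem{CsMaPo}
B. Csajb\'ok, G. Marino and O. Polverino, Classes and equivalence of linear sets in
$\PG(1,q^n)$, \emph{J. Combin. Theory Ser. A} 157 (2018), 402--426; arXiv:1607.06962.

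\bibitem{CsZa2016}
B. Csajb\'ok and C. Zanella, On scattered linear sets of pseudoregulus type in
$\PG(1,q^t)$, \emph{Finite Fields Appl.} 41 (2016), 34--54.

\bibitem{CsZa}
B. Csajb\'ok and C. Zanella, Maximum scattered $\Fq$-linear sets of $\PG(1,q^4)$,
\emph{Discrete Math.} 341 (2018), 74--80; arXiv:1705.00731.

\bibitem{LiLoZa}
S. Lia, G. Longobardi and C. Zanella, Towards the classification of maximum scattered
linear sets of $\PG(1,q^5)$, arXiv:2507.23409.

\bibitem{LiNi}
R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press,
1997.

\bibitem{Lo}
G. Longobardi, Scattered polynomials: an overview on their properties, connections and
applications, arXiv:2411.11855.

\bibitem{LoPe}
G. Longobardi and V. Pepe, The classification of maximum scattered linear sets of
$\PG(1,q^5)$, arXiv:2609.35617.

\bibitem{LoZa}
G. Longobardi and C. Zanella, A standard form for scattered linearized polynomials and
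properties of the related translation planes, \emph{J. Algebraic Combin.} 59 (2024),
917--937.

\bibitem{LuPo2001}
G. Lunardon and O. Polverino, Blocking sets and derivable partial spreads,
\emph{J. Algebraic Combin.} 14 (2001), 49--56.

\bibitem{LuPo2004}
G. Lunardon and O. Polverino, Translation ovoids of orthogonal polar spaces,
\emph{Forum Math.} 16 (2004), 663--669.

\bibitem{Sh}
J. Sheekey, A new family of linear maximum rank distance codes,
\emph{Adv. Math. Commun.} 10 (2016), 475--488.

\bibitem{TaZhZu}
W. Tang, Y. Zhou and F. Zullo, On the automorphism groups of Lunardon--Polverino
scattered linear sets, arXiv:2201.12777.

\end{thebibliography}

\end{document}
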